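# A short proof of the Haag–Kastler axioms for the $P(\varphi)_2$ model on de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barata, Jäkel and Mund proved that the $P(\varphi)_2$ measure on the sphere gives a unitary representation of $SO_0(1,2)$ on Fock space, and a Haag–Kastler net on de Sitter space with a unique geodesic KMS vacuum. We give a short proof, valid for every positive mass and every polynomial bounded below. The representation comes from Taylor's formula, the boost generator from one differentiation, and the KMS condition from the Cameron–Martin formula.

## 1. Introduction

### Previous work

Figari, Høegh-Krohn and Nappi [FHN] constructed the model in the static coordinates of a wedge. Barata, Jäkel and Mund [BJM] constructed the interacting Lorentz representation, identified its generators and modular structure, and proved the Haag–Kastler axioms. The last step appeared separately in [JM], which takes the representation and finite propagation speed from [BJM].

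To our knowledge this is the only complete proof. It rests on four bodies of theory:

1. harmonic analysis on $SO_0(1,2)$ and Legendre function identities, for the free field;
2. local symmetric semigroups [Fr, KL2] and virtual representations [FOS], for the Lorentz group;
3. the Klein–Landau theory of KMS systems [KL1], with analytic continuation in several time variables, for the modular structure;
4. the perturbation theory of Liouvilleans by unbounded operators [GeJ, DJP], for the generator.

Schlingemann's axiomatic reconstruction on spheres [S] also rests on items 2 and 3. The theorem of [FOS] was extended in [Jo] and given a simpler proof in [MNO]. That proof still uses [Fr] and a separate integrability theorem.

### What is new

The theorem is that of [BJM]. What is new is a proof that uses none of items 1–4 and no result of [BJM] or [JM].

* **Representation (§3).** Reflection positivity says that the even derivatives of a certain bounded function are nonnegative. Taylor's formula then gives analytic vectors with explicit bounds, and the group law continues holomorphically.
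* **Generator (§4).** These vectors lie in every $L^p$. One differentiation shows that the boost generator equals $L_0+V$ on them. Essential self-adjointness follows at once.
* **Free field (§5).** We need only one identity for the Dirichlet-to-Neumann operator of the hemisphere.
* **KMS condition (§6).** We represent every time-zero Weyl operator, momentum part included, by a Euclidean random variable. Weyl operators already span an algebra, so one identity in one time variable determines the modular operator.

The remaining ideas are classical. Lemma 1 is Nelson's stability argument [N], and the Markov property is due to Nelson and, on manifolds, Dimock [D]. Lemma 2 adapts Bernstein's argument for absolutely monotone functions. The Trotter argument for finite speed is due to Segal and to Glimm and Jaffe [GJ]. The arguments for cyclicity and uniqueness follow Borchers and Buchholz [BB].

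### Standard results used

We use basic Sobolev and elliptic theory, the Cauchy problem for the linear Klein–Gordon equation, and the following.

* Gaussian calculus [Ja]: the Fock structure of $L^2$, Wick's theorem, density of polynomials in $L^p$, the Cameron–Martin formula, and $\|Y\|_p\le p^{n/2}\|Y\|_2$ for $Y$ of degree at most $n$ and $p\ge2$.
* A symmetric operator with a total set of analytic vectors is essentially self-adjoint. Trotter's product formula holds for an essentially self-adjoint sum [RS].
* Tomita–Takesaki theory [BR]: if $\Omega$ is cyclic and separating for $M$, with Tomita operator $J\Delta^{1/2}$, then $JMJ=M'$, and $\Omega$ is KMS at inverse temperature $1$ for $\operatorname{Ad}\Delta^{-it}$.
* Araki's theorem [A]: the von Neumann algebras generated by the Fock Weyl operators of closed real subspaces satisfy $R(K_1)\cap R(K_2)=R(K_1\cap K_2)$.
* Mautner's lemma [BM]: in a continuous unitary representation of $SO_0(1,2)$, a vector fixed by one group of boosts is invariant.

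## 2. The model and the theorem

### Geometry

Fix $m>0$ and a real polynomial $P$ bounded below. We take the radius to be $1$. Radius $r$ reduces to this by $m\to mr$ and $P\to r^2P$, and the inverse temperature in proper time is then $2\pi r$.

The hyperboloid $dS=\{x_0^2-x_1^2-x_2^2=-1\}$ and the unit sphere $S^2$ share the circle $S^1=\{(0,\sin\psi,\cos\psi)\}$. Put
$$c=\cos\psi,\qquad (h,b)=\int_{S^1}hb\,d\psi,\qquad I_\pm=\{\pm c>0\},\qquad S_\pm=\{x\in S^2:\pm x_0>0\}.$$
An *arc* is a nonempty connected open subset of $S^1$.

Let $G=SO_0(1,2)$, and let $k_\alpha$ be the rotations about the $x_0$-axis. The boosts $\Lambda_t$ and the Euclidean rotations $\rho_\theta=e^{\theta\xi}$ fix $x_1$ and act on $(x_0,x_2)$ by
$$\Lambda_t=\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix},\qquad \rho_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.$$
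The reflections $\Theta$ and $j$ change the signs of $x_0$ and $x_2$, respectively.

The *shadow* $\operatorname{sh}(X)$ of $X\subset dS$ consists of the points of $S^1$ in the causal future or past of $X$. For an arc $I$, let $O_I=\{x:\operatorname{sh}(x)\subset I\}$ be its causal completion. A region $gO_I$, with $g\in G$, is a *wedge* if $|I|=\pi$ and a *double cone* if $|I|<\pi$.

### The free field

Let $\phi$ be the centred Gaussian field on $S^2$ with covariance $(-\Delta+m^2)^{-1}$, law $\mu$ and expectation $E$. The variable $\phi(f)$ is defined for $f\in H^{-1}(S^2)$. The group $O(3)$ acts on random variables through $g\phi(f)=\phi(f\circ g^{-1})$. The time-zero field is $\varphi(h)=\phi(h\,\delta_{S^1})$. For $B\subset S^2$ write
$$\mathcal E_B(u,v)=\int_B(\nabla u\cdot\nabla v+m^2uv),\qquad \mathcal E_B(u,\phi)=\phi\big(\mathcal E_B(u,\cdot)\big),\qquad \mathcal E=\mathcal E_{S^2}.$$
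The map $u\mapsto\mathcal E(u,\phi)$ is an isometry from $(H^1,\mathcal E)$ onto the Gaussian space.

For $b\in H^{1/2}(S^1)$, let $\hat b\in H^1(S^2)$ be the extension with $(-\Delta+m^2)\hat b=0$ off $S^1$. Let $\omega b$ be minus its upward normal derivative, taken from $S_+$. Green's formula gives
$$\mathcal E_{S_\pm}(\hat b,v)=(\omega b,v|_{S^1}).\tag{1}$$
By rotation invariance and the trace theorem, $\omega$ is a positive Fourier multiplier comparable to $1+|k|$.

By (1), the decomposition
$$H^1=H^1_0(S_+)\oplus\{\hat b\}\oplus H^1_0(S_-)$$
is orthogonal, so the three Gaussian families are independent. Since $\mathcal E(\hat b,\phi)=\varphi(2\omega b)$, the middle one generates the σ-algebra $\Sigma_0$ of $\varphi$, and $\varphi$ has covariance $(2\omega)^{-1}$.

Let $\Sigma_\pm$ be generated by $\Sigma_0$ and the family of $H^1_0(S_\pm)$. Then $\phi(f)$ is $\Sigma_\pm$-measurable if $\operatorname{supp}f\subset\overline{S_\pm}$. Moreover $\Sigma_+$ and $\Sigma_-$ are conditionally independent given $\Sigma_0$. This is the Markov property. Write $E_0=E[\,\cdot\,|\Sigma_0]$.

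The physical Hilbert space is $\mathcal H=L^2(\Sigma_0,\mu)$. It is the Fock space over $\mathfrak h=H^{-1/2}(S^1,\mathbb C)$, with scalar product $(\bar z,(2\omega)^{-1}z')$. For real smooth $h,b$, the Weyl operators $W(z)=e^{i(a^*(z)+a(z))}$ are
$$W(h)=e^{i\varphi(h)},\qquad W(i\omega b)=T(b),\qquad (T(b)\chi)(\varphi)=\chi(\varphi+b)\,e^{-\varphi(\omega b)-\frac12(b,\omega b)}.$$
Let $\mathcal R(I)$ be the von Neumann algebra they generate for $h,b\in C_c^\infty(I)$. This is the free field algebra of $O_I$. Algebras of disjoint arcs commute, and $\mathcal R(S^1)=B(\mathcal H)$. By partitions of unity, $\mathcal R(\bigcup I_i)=\bigvee\mathcal R(I_i)$.

Put $M=\mathcal R(I_+)$ and $J\chi=\overline{j\chi}$.

### The interaction

With Wick powers as constructed in Lemma 1, put
$$Q_B=\int_B{:}P(\phi){:},\qquad V=\int_{S^1}c\,{:}P(\varphi){:}\,d\psi,\qquad d\nu=Z^{-1}e^{-Q_{S^2}}d\mu .$$
Here $Z$ makes $\nu$ a probability measure, which is $O(3)$-invariant. For $\Sigma_+$-measurable $F\in L^2(\nu)$ define
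$$qF=Z^{-1/2}E_0\big[Fe^{-Q_{S_+}}\big],\qquad \Omega=q1 .$$
Since $\Theta$ fixes $\Sigma_0$-measurable variables, the Markov property gives
$$\langle qF,qF'\rangle=[F,F'],\qquad\text{where}\quad [F,F']:=E_\nu\big[\overline{\Theta F}\,F'\big].\tag{2}$$
Applied first to $|F|$, this shows that $q$ is well defined and that $\|qF\|\le\|F\|_{L^2(\nu)}$. In particular $\Omega$ is a strictly positive unit vector.

**Theorem.** *There is a strongly continuous unitary representation $U$ of $G$ on $\mathcal H$, with $U(\Lambda_t)=e^{itL}$, such that the following hold.*

**(a) Reconstruction.** *The $U(k_\alpha)$ are the free rotations, and $U(g)\Omega=\Omega$. If $F\in L^2(\nu)$ and $\rho_sF$ is $\Sigma_+$-measurable for $0\le s\le\theta$, then $e^{-\theta L}qF=q\rho_\theta F$.*

**(b) Generator.** *Let $L_0$ be the free boost generator. Then $L_0+V$ is essentially self-adjoint on $D(L_0)\cap D(V)$, with closure $L$.*

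**(c) Finite speed.** *$U(g)\mathcal R(I)U(g)^*\subset\mathcal R(\operatorname{sh}(gI))$ for all $g\in G$ and all arcs $I$.*

**(d) Modular structure.** *$\Omega$ is cyclic for every $\mathcal R(I)$ and separating for $M$. The Tomita operator of $(M,\Omega)$ is $Je^{-\pi L}$.*

**(e) Uniqueness.** *$\ker L=\mathbb C\Omega$.*

**(f) Haag–Kastler axioms.** *Set $\mathcal A(gO_{I_+})=U(g)MU(g)^*$. For a double cone $O$, let $\mathcal A(O)$ be the intersection of the algebras of all wedges containing $O$. This net is well defined, and $\mathcal A(O_I)=\mathcal R(I)$ for $|I|\le\pi$. Moreover:*

* *It is isotone, local and $U$-covariant.*
* *$\Omega$ is the unique invariant unit vector up to a phase. On each $\mathcal A(gO_{I_+})$ it is KMS at inverse temperature $2\pi$ for $\operatorname{Ad}U(g\Lambda_tg^{-1})$.*
* *(Additivity.) The algebra of a wedge or double cone is generated by the algebras of the double cones it contains. We use this rule to define $\mathcal A(X)$ for every open $X$.*
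* *(Weak additivity.) $\bigvee_{g\in G}\mathcal A(gO)=B(\mathcal H)$ for every double cone $O$.*
* *(Time slice.) $\mathcal A(X)=\mathcal A(gO_I)$ for every arc $I$ and every open $X$ with $gI\subset X\subset gO_I$.*

This contains Theorems 9.2.1, 9.3.2(iii), 9.3.6, 10.1.1, 10.2.2 and 10.2.4 of [BJM], in the arXiv numbering. Their covariant Fock space is identified with $\mathcal H$ by taking Cauchy data.

### Wick powers

Let $\phi_\epsilon(x)$ be the average of $\phi$ over the disc of radius $\epsilon$ about $x$.

**Lemma 1.** *(i) Let $\sigma$ have a bounded real density on $S^2$ or on $S^1$. Then $\int{:}\phi_\epsilon^n{:}\,d\sigma$ converges in every $L^p(\mu)$, $p<\infty$. If $\sigma$ is carried by $S_\pm$, the limit is $\Sigma_\pm$-measurable. If $\sigma$ is carried by an arc $I$, the limit is measurable with respect to the $\varphi(h)$ with $h\in C_c^\infty(I)$.*

*(ii) Let $\tilde P(x,\lambda)$ be a real polynomial in $\lambda$ with the same leading term as $P$ and bounded measurable coefficients. Put $Y=\int_B{:}\tilde P(x,\phi(x)){:}\,dx$. Then $e^{-Y}$ is bounded in every $L^p(\mu)$, $p<\infty$, uniformly in $B$ and for uniformly bounded coefficients.*

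*Proof.* (i) Write $d=d(x,y)$. The Green function satisfies $|C|\lesssim1+|\log d|$ and $|\nabla C|\lesssim1/d$. So for $\delta\le\epsilon$, the covariance $C_{\epsilon\delta}=E[\phi_\epsilon(x)\phi_\delta(y)]$ satisfies
$$|C_{\epsilon\delta}|\lesssim1+|\log\max(d,\epsilon)|,\qquad |C_{\epsilon\delta}-C|\lesssim\epsilon/d\quad\text{for }d\ge4\epsilon .$$
A disc of radius $s$ has $|\sigma|$-mass $O(s)$. Therefore $\iint|C_{\epsilon\delta}^n-C^n|\,d|\sigma|\,d|\sigma|\lesssim\epsilon^{1/2}$. By Wick's theorem the approximations converge in $L^2$ with error $O(\epsilon^{1/4})$, and hence in $L^p$ with error $O(p^{n/2}\epsilon^{1/4})$.

For $\sigma$ on $S^1$, the same bounds hold if either average is taken over an arc instead of a disc. So arc averages give the same limit. The measurability claims follow when $\sigma$ has compact support in $S_\pm$ or $I$. They follow in general by exhaustion, since the limit has squared norm $n!\iint C^n\,d\sigma\,d\sigma$.

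(ii) We may assume $n=\deg P>0$. Since $\phi_\epsilon(x)$ has variance $O(|\log\epsilon|)$, the regularised variable satisfies $Y_\epsilon\ge-K|\log\epsilon|^{n/2}$. Take $p=\epsilon^{-1/(4n)}$. For small $\epsilon$,
$$\mu\big(Y<-K|\log\epsilon|^{n/2}-1\big)\le\|Y-Y_\epsilon\|_p^p\le(K'p^{n/2}\epsilon^{1/4})^p\le e^{-p}.$$
Thus $\mu(Y<-t)\le\exp(-e^{\gamma t^{2/n}})$ for large $t$ and some $\gamma>0$. ∎

## 3. The representation: proof of (a)

Let $\mathfrak m\subset\mathfrak{so}(3)$ be the plane of generators of rotations about equatorial axes, normed by angular speed. For $g\in SO(3,\mathbb C)$ put $g^\sharp=\Theta\bar g^{-1}\Theta$. Invariance of $\nu$ gives
$$[gF,F']=[F,g^\sharp F']\quad(g\in SO(3)),\qquad (e^X)^\sharp=e^X\quad(X\in\mathfrak m).\tag{3}$$

By a *polynomial* we mean a complex polynomial in variables $\phi(f)$ with $f$ smooth. For such $F$, the map $g\mapsto gF$ is smooth into every $L^p(\mu)$, $p<\infty$, and hence into $L^2(\nu)$. Write $XF=\frac d{ds}e^{sX}F|_{s=0}$.

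**Lemma 2.** *Let $F$ be a polynomial whose test functions are supported at latitude at least $\epsilon>0$. Then for $X\in\mathfrak m$,*
$$\|qX^nF\|\le n!\,(|X|/\epsilon)^n\,\|F\|_{L^2(\nu)} .$$

*Proof.* Let $|X|=1$ and $\kappa(s)=[F,e^{sX}F]$. For $|s|\le2\epsilon$, equations (2) and (3) give
$$\kappa^{(2n)}(s)=\|qX^ne^{sX/2}F\|^2\ge0 .$$
So in Taylor's formula for $\kappa(s)+\kappa(-s)$, every term and the remainder of even order are nonnegative. Therefore
$$\frac{(2\epsilon)^{2n}}{(2n)!}\|qX^nF\|^2\le\frac{\kappa(2\epsilon)+\kappa(-2\epsilon)}2\le\|F\|_{L^2(\nu)}^2 .$$
Now use $(2n)!\le4^n(n!)^2$. ∎

Let $\mathcal P_\epsilon$ consist of the polynomials as in Lemma 2 whose test functions have finitely many Fourier modes in the longitude. It is invariant under $k_\alpha$ and under $\mathfrak m$. Put
$$\mathcal P=\bigcup_{\epsilon>0}\mathcal P_\epsilon,\qquad \mathcal D=q\mathcal P,\qquad \mathcal H_\epsilon=\overline{q\mathcal P_\epsilon}.$$
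By Lemma 1, $\mathcal D$ lies in every $L^p(\mu)$, $p<\infty$.

**Density.** Let $h$ be a trigonometric polynomial. Then $h\delta_{S^1}$ is the $H^{-1}$-limit of $h$ times bump functions of the latitude supported in $S_+$. So $\overline{\mathcal D}$ contains $F\Omega$ for every polynomial $F$ in such $\varphi(h)$. If $\chi\perp\mathcal D$, then $\bar\chi\Omega\in L^{3/2}$ annihilates a dense subspace of $L^3(\Sigma_0)$. Since $\Omega>0$, we get $\chi=0$. Thus $\mathcal D$ is dense.

**Holomorphic extension.** Fix $\epsilon$ and $F\in\mathcal P_\epsilon$. Apply Lemma 2 to $e^{sX}F$, $0\le s\le1$. It bounds the $n$th Taylor remainder of $qe^XF$ by $\big(|X|/(\epsilon-|X|)\big)^n\|F\|_{L^2(\nu)}$. Hence
$$qe^XF=\sum_n\frac{qX^nF}{n!}\qquad(X\in\mathfrak m,\ |X|<\epsilon/2).\tag{4}$$

Identify $X\in\mathfrak m$ isometrically with $z\in\mathbb C$. The $n$th term is $\sum_{l=0}^nv_{n,l}z^l\bar z^{\,n-l}$ with $v_{n,l}\in\mathcal H_\epsilon$. The $v_{n,l}$ are its Fourier coefficients on $|z|=1$, so $\|v_{n,l}\|\le\epsilon^{-n}\|F\|_{L^2(\nu)}$. The series therefore converges when $z$ and $\bar z$ are replaced by independent complex variables of modulus less than $\epsilon$.

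Also, $k_\alpha F$ is a trigonometric polynomial in $\alpha$ with coefficients in $\mathcal P_\epsilon$. In the chart $(X,\alpha)\mapsto e^Xk_\alpha$, it follows that $g\mapsto qgF$ extends to a holomorphic $\mathcal H_\epsilon$-valued function $f_F$ near $1\in SO(3,\mathbb C)$. The neighbourhood depends only on $\epsilon$, and $f_F$ is linear in $F$.

**The group law.** For $g,g'$ near $1$ in $SO(3,\mathbb C)$,
$$\langle f_F(g),f_{F'}(g')\rangle=\langle qF,f_{F'}(g^\sharp g')\rangle .\tag{5}$$
Indeed, both sides are holomorphic in $(\bar g,g')$, and they agree for real $g,g'$ by (2) and (3).

Embed $G$ in $SO(3,\mathbb C)$ by conjugation with $\operatorname{diag}(-i,1,1)$. This fixes $k_\alpha$, sends $\Lambda_t$ to $\rho_{-it}$, and gives $g^\sharp=g^{-1}$ on $G$. By (5), for $g\in G$ near $1$ the rule $U(g)qF=f_F(g)$ defines an isometry of $\mathcal H_\epsilon$, and
$$U(g)^*U(g')=U(g^{-1}g').$$
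Taking $g'=1$ gives $U(g)^*=U(g^{-1})$. So $U$ is a strongly continuous local unitary representation. By the monodromy principle it extends to the universal cover of $G$.

The kernel of the covering is generated by the rotation through $2\pi$. It acts trivially, because $qk_\alpha F=k_\alpha qF$ shows that the rotations act as the free ones. We obtain a representation of $G$ on each $\mathcal H_\epsilon$. These agree near $1$ on common vectors, hence for all $g$, and so they define $U$ on $\mathcal H$. Taking $F=1$ gives $U(g)\Omega=\Omega$.

By (4),
$$L\,qF=-q\xi F\qquad(F\in\mathcal P).\tag{6}$$
By Lemma 2, $\mathcal D$ consists of analytic vectors for $L|_{\mathcal D}$. Thus **$\mathcal D$ is a core for $L$**.

**Imaginary time.** Let $F$ be as in (a), and put $y(s)=q\rho_sF$. For $\chi=qF'\in\mathcal D$ we have $\langle\chi,y(s)\rangle=[\rho_sF',F]$. Differentiating and using (6),
$$\langle\chi,y(s)-y(0)\rangle=-\int_0^s\langle L\chi,y(s')\rangle\,ds' .$$
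Since $y$ is bounded and $\mathcal D$ is a core, this holds for all $\chi\in D(L)$. With $\Pi_n=1_{[-n,n]}(L)$, it gives $\Pi_ny(\theta)=e^{-\theta L}\Pi_ny(0)$. Let $n\to\infty$. As $e^{-\theta L}$ is closed, $y(0)\in D(e^{-\theta L})$ and $y(\theta)=e^{-\theta L}y(0)$. ∎

## 4. The generator: proof of (b)

Write $q_0,\mathcal D_0,L_0$ for the objects of §3 when $P=0$. We check in §5 that $L_0$ is the usual free boost generator.

In the coordinates $\rho_\theta(0,\sin\psi,\cos\psi)$, the area element of $S^2$ is $|c|\,d\theta\,d\psi$. Rotating $S_+$ by a small $\theta>0$ removes the sector swept out by $I_+$ and adds the sector swept out by $I_-$. For $\theta<0$ the roles are reversed. Hence
$$\rho_\theta Q_{S_+}=Q_{S_+}-\int_0^\theta\rho_sV\,ds .$$
This is Fubini's theorem for $\phi_\epsilon$, and it passes to the limit by Lemma 1.

The map $s\mapsto\rho_sV$ is continuous in every $L^p$, and $\|e^{-\rho_\theta Q_{S_+}}\|_p$ is independent of $\theta$. Use Hölder's inequality and
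$$|e^{-a}-e^{-b}+(a-b)e^{-b}|\le(a-b)^2(e^{-a}+e^{-b}).$$
It follows that $e^{-\rho_\theta Q_{S_+}}$ has derivative $Ve^{-Q_{S_+}}$ at $\theta=0$, in every $L^p$.

For $F,F'\in\mathcal P$ and small $\theta$, the Markov property and the invariance of $\mu$ give
$$\langle q_0\rho_\theta F',qF\rangle=Z^{-1/2}E\big[\overline{\Theta\rho_\theta F'}\,Fe^{-Q_{S_+}}\big]=Z^{-1/2}E\big[\overline{\Theta F'}\,(\rho_\theta F)\,e^{-\rho_\theta Q_{S_+}}\big].$$
Differentiate at $0$ and use (6):
$$\langle L_0\chi,\Psi\rangle=\langle\chi,(L-V)\Psi\rangle\qquad(\chi\in\mathcal D_0,\ \Psi\in\mathcal D).$$
Here $V\Psi\in\mathcal H$, because $V,\Psi\in L^4$. Since $\mathcal D_0$ is a core for $L_0$, we get $\Psi\in D(L_0)$ and $L\Psi=(L_0+V)\Psi$.

So $L_0+V$ on $D(L_0)\cap D(V)$ is a symmetric extension of the essentially self-adjoint operator $L|_{\mathcal D}$. Its closure is therefore $L$. ∎

## 5. Finite speed: proof of (c)

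### The free boosts

The Killing field $\partial_\theta=x_2\partial_0-x_0\partial_2$ commutes with $\Delta$. On $S^1$ it equals $c$ times the upward normal derivative. So for smooth $b$,
$$\partial_\theta\hat b=-\widehat{c\,\omega b}\quad\text{on }S_+ .\tag{7}$$
Apply (7) twice, and use $\Delta=c^{-2}(\partial_\theta^2+(c\partial_\psi)^2)$ and $\Delta\hat b=m^2\hat b$. Restricting to $S^1$ and dividing by $c$ gives
$$\omega\,c\,\omega=-\partial_\psi\,c\,\partial_\psi+m^2c .\tag{8}$$

Let $f$ be one of the test functions used in $\mathcal P$. By (1), $E_0\phi(f)=\varphi(h)$, where $h$ is the trigonometric polynomial with $(h,b)=\int f\hat b$ for all $b$. We have $\xi\phi(f)=-\phi(\partial_\theta f)$. Integration by parts and (7) give
$$E_0\,\xi\phi(f)=-\varphi(\ell h),\qquad \ell:=\omega c .$$
The projection $E_0$ acts on Wick monomials factor by factor. So (6) gives $L_0=d\Gamma(\ell)$ on $\mathcal D_0$.

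Let $\Phi$ be a smooth real solution of $(\square+m^2)\Phi=0$ on $dS$. Let $(u_t,p_t)$ be the Cauchy data of $\Phi\circ\Lambda_{-t}$ on $S^1$. By (8), in the coordinates $\Lambda_t(0,\sin\psi,\cos\psi)$,
$$c^2(\square+m^2)=\partial_t^2+c\,\omega c\,\omega.\tag{9}$$
Hence $\dot u_t=-cp_t$ and $\dot p_t=\omega c\,\omega u_t$, at the zeros of $c$ by continuity. Equivalently, $z_t=p_t-i\omega u_t$ solves $\dot z_t=i\ell z_t$.

Every smooth $z_0$ arises in this way. The operator $\ell$ is symmetric in $\mathfrak h$, so solutions of this equation are unique and have constant norm. Thus $z_0\mapsto z_t$ extends to a unitary group on $\mathfrak h$. The generator of its second quantisation agrees with $L_0$ on the core $\mathcal D_0$. Therefore
$$e^{itL_0}W(z_0)e^{-itL_0}=W(z_t).$$
Put $I_t=\operatorname{sh}(\Lambda_tI)$. Finite speed for the linear Klein–Gordon equation now gives
$$e^{itL_0}\mathcal R(I)e^{-itL_0}\subset\mathcal R(I_t).\tag{10}$$

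### Adding the interaction

The point $\Lambda_t(0,\sin\psi,\cos\psi)$ is causally related to $(0,\sin\psi',\cos\psi')$ exactly when
$$\cosh t\,\cos\psi\cos\psi'\ge1-\sin\psi\sin\psi' .$$
Substitute $\sin\psi=\tanh y$. The condition says that $\psi$ and $\psi'$ are within distance $|t|$ in the metric $|d\psi|/|c|$, in which each zero of $c$ is infinitely far from all other points. So $I_t$ is an arc, and $(I_\pm)_t=I_\pm$. By the triangle inequality, $(I_s)_t\subset I_{s+t}$ when $st\ge0$.

Split the integral defining $V$ into its parts over $I$ and over $S^1\setminus\overline I$. By Lemma 1, $e^{itV}$ is the product of a unitary in $\mathcal R(I)$ and a unitary in $\mathcal R(I)'$. So $\operatorname{Ad}e^{itV}$ preserves every $\mathcal R(I)$.

By (10), conjugation by $(e^{itL_0/n}e^{itV/n})^n$ therefore maps $\mathcal R(I)$ into $\mathcal R(I_t)$. By (b) and Trotter's formula, so does conjugation by $e^{itL}$. Every $g\in G$ has the form $k_\alpha\Lambda_tk_\beta$, and (c) follows. ∎

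In particular, $e^{itL}Me^{-itL}=M$.

## 6. The modular operator: proof of (d)

A momentum Weyl operator shifts the field along part of the equator. We realise it by shifting the Euclidean field on one side of that curve. After a quarter turn the curve lies inside $S_+$, and a change of variables moves the shift to the other side. This will be the KMS identity.

For real $w\in H^1$ let $\tau_wF=F(\phi+w)$. The Cameron–Martin formula is
$$E[F]=E\big[\tau_wF\;e^{-\mathcal E(w,\phi)-\frac12\mathcal E(w,w)}\big].$$
For real smooth $u$ define
$$N_B(u)=\exp\Big(-\mathcal E_B(u,\phi)-\tfrac12\mathcal E_B(u,u)-\tau_uQ_B+Q_B\Big).$$
Here $\tau_uQ_B-Q_B=\int_B{:}P(\phi+u)-P(\phi){:}$, in which the leading term cancels. So $N_B(u)\in L^2(\nu)$, by Lemma 1(ii) and Hölder's inequality.

The variable $N_B(u)$ is $O(3)$-covariant and multiplicative over disjoint sets $B$. It depends on $B$ only through $B\cap\operatorname{supp}u$, and it is $\Sigma_+$-measurable if that set lies in $S_+$. Directly from the definition,
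$$\tau_uN_B(-u)=N_B(u)^{-1}.\tag{11}$$

**Lemma 3.** *Let $u$ be real and smooth, and $b=u|_{S^1}$. Suppose $F$ is $\Sigma_+$-measurable, and both $F$ and $\tau_uF\cdot N_{S_+}(u)$ lie in $L^2(\nu)$. Then*
$$T(b)\,qF=q\big(\tau_uF\cdot N_{S_+}(u)\big).$$

*Proof.* Let $w\in H^1$ equal $u$ on $S_+$ and $\hat b$ on $S_-$. Since $w-u\in H_0^1(S_-)$, we have $\tau_w=\tau_u$ on $\Sigma_+$-measurable variables. By (1), the Cameron–Martin density of $w$ is
$$e^{-\varphi(\omega b)-\frac12(b,\omega b)}\cdot e^{-\mathcal E_{S_+}(u,\phi)-\frac12\mathcal E_{S_+}(u,u)} .$$
Apply the formula to $\bar\chi Fe^{-Q_{S_+}}$, with $\chi\in\mathcal H$. The result is
$$\langle\chi,qF\rangle=\big\langle T(b)\chi,\,q(\tau_uF\cdot N_{S_+}(u))\big\rangle .$$
Since $T(b)$ is unitary, the lemma follows. ∎

**Lemma 4.** *For $A\in M$ we have $A\Omega\in D(e^{-\pi L})$ and $e^{-\pi L}A\Omega=JA^*\Omega$.*

*Proof.* The operators $A=e^{i\varphi(h)}T(b)$, with $h,b\in C_c^\infty(I_+)$, span a $*$-algebra that is strong-$*$ dense in $M$. Since $e^{-\pi L}$ is closed, it suffices to treat these.

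Choose a smooth $\Theta$-even extension $u$ of $b$ supported in $\{x_2>0\}$. We have $A^*=e^{i(h,b)}e^{-i\varphi(h)}T(-b)$. By Lemma 3, $A\Omega=qF_1$ and $A^*\Omega=qF_2$, where
$$F_1=e^{i\varphi(h)}N_{S_+}(u),\qquad F_2=e^{i(h,b)-i\varphi(h)}N_{S_+}(-u).$$
Put
$$F_3=\overline{\Theta F_2}=e^{i\varphi(h)-i(h,b)}N_{S_-}(-u).$$
By (11),
$$\tau_uF_3\cdot N_{S^2}(u)=e^{i\varphi(h)}N_{S_-}(u)^{-1}N_{S^2}(u)=F_1 .\tag{12}$$

Let $R=\rho_{\pi/2}$, so that $R\Theta=jR$. For $0\le s\le\pi/2$, the rotation $\rho_s$ maps $S_+\cap\{x_2>0\}$ into $S_+$. So (a) gives
$$e^{-\pi L/2}A\Omega=qRF_1,\qquad e^{-\pi L/2}A^*\Omega=qRF_2 .$$
Moreover $RF_3=\overline{jRF_2}$ is $\Sigma_+$-measurable, and $qRF_3=JqRF_2$.

The function $v=u\circ R^{-1}$ has compact support in $S_+$. Rotating (12) gives
$$\tau_v(RF_3)\cdot N_{S_+}(v)=RF_1 .$$
Since $v$ vanishes on $S^1$, Lemma 3 gives $qRF_3=qRF_1$. Therefore
$$e^{-\pi L/2}A\Omega=Je^{-\pi L/2}A^*\Omega .$$
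Finally, $j\xi j=-\xi$ and (6) give $JLJ=-L$. So the right side equals $e^{\pi L/2}JA^*\Omega$. Apply $e^{-\pi L/2}$. ∎

**Cyclicity.** We may assume $|I|<\pi$ and, after a rotation, $I\subset I_+$. Put $\mathcal K=\overline{\mathcal R(I)\Omega}$. Take $\chi\perp\mathcal K$ and $A\in\mathcal R(I')$, where $\overline{I'}\subset I$.

By (c), $\langle\chi,e^{itL}A\Omega\rangle=0$ for small real $t$. By Lemma 4, this function extends continuously to $0\le\operatorname{Im}t\le\pi$ and is holomorphic inside. So it vanishes identically. Such vectors $A\Omega$ are dense in $\mathcal K$, so $\mathcal K$ is invariant under $e^{itL}$.

The same argument applies to the boosts of every half-circle containing $I$, and these generate $G$. So the projection onto $\mathcal K$ commutes with the rotations and with $\mathcal R(I)$. It therefore commutes with $\mathcal R(S^1)=B(\mathcal H)$, and $\mathcal K=\mathcal H$. Since $\mathcal R(I_-)\subset M'$, the vector $\Omega$ is also separating for $M$.

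**The Tomita operator.** By Lemma 4, it remains to show that $M\Omega$ is a core for $e^{-\pi L}$. Its closure in the graph norm is invariant under $e^{itL}$, and hence under $\Pi_n=1_{[-n,n]}(L)$. On $\Pi_n\mathcal H$ the graph norm is equivalent to the usual norm, and $\Pi_nM\Omega$ is dense there. So the closure contains every $\Pi_n\mathcal H$ and equals $D(e^{-\pi L})$. ∎

## 7. Uniqueness and the net: proofs of (e) and (f)

**Proof of (e).** Let $\Pi$ project onto $\ker L$, and let $A\in M$. Let $A_0\in M$ be a weak limit point of the averages $\frac1T\int_0^Te^{itL}Ae^{-itL}dt$ as $T\to\infty$. By the mean ergodic theorem, $A_0\Omega=\Pi A\Omega$. By Mautner's lemma this vector is $G$-invariant.

For $|\alpha|<\pi$, the operator $U(k_\alpha)A_0U(k_\alpha)^*-A_0$ therefore annihilates $\Omega$. It commutes with $\mathcal R(I_-\cap k_\alpha I_-)$, for which $\Omega$ is cyclic, so it is zero. Thus $A_0$ commutes with the rotations and with $\mathcal R(I_-)$, and so it is a scalar. Hence $\Pi M\Omega=\mathbb C\Omega$. Since $M\Omega$ is dense, (e) follows. ∎

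Central elements of $M$ are fixed by the modular group, so (e) also shows that $M$ is a factor.

**Proof of (f).** For any arc $I$ put
$$\mathcal B(gO_I)=U(g)\mathcal R(I)U(g)^* .$$
If $gO_I\subset g'O_{I'}$, then $\operatorname{sh}(g'^{-1}gI)\subset I'$. If the two regions are spacelike separated, then $\operatorname{sh}(g'^{-1}gI)\cap I'=\emptyset$. So by (c), the net $\mathcal B$ is well defined, isotone and local. It is covariant by construction, and it equals $\mathcal A$ on wedges.

We show that $\mathcal A=\mathcal B$ on double cones. By covariance it suffices to treat $O_I$ with $|I|<\pi$. Write $I=I_1\cap I_2$ with half-circles $I_1,I_2$. Isotony of $\mathcal B$ gives
$$\mathcal R(I)\subset\mathcal A(O_I)\subset\mathcal R(I_1)\cap\mathcal R(I_2).$$
By Araki's theorem, the last algebra is generated by Weyl operators $W(h+i\omega b)$ whose data $(h,b)\in H^{-1/2}\times H^{1/2}$ are supported in $\overline{I_1}\cap\overline{I_2}=\overline I$. Such data are limits of data in $C_c^\infty(I)$: split them by a smooth partition of unity separating the endpoints, translate each piece inwards, and mollify. So the three algebras coincide.

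The statements about $\Omega$ follow from (a), (d), (e) and covariance.

Let $X$ be open with $I\subset X\subset O_I$. Each double cone in $X$ has its algebra inside $\mathcal B(O_I)=\mathcal R(I)$. Conversely, $I$ is covered by short arcs $I'$ with $O_{I'}\subset X$, and their algebras generate $\mathcal R(I)$. Hence
$$\bigvee_{O\subset X}\mathcal A(O)=\mathcal R(I).$$
With covariance, this proves both additivity and the time-slice property. (If $I$ omits just one point, then $\mathcal R(I)=B(\mathcal H)$, because $M$ is a factor and $M'=JMJ=\mathcal R(I_-)$. So one may also take its causal completion to be all of $dS$, as in [BJM].)

Weak additivity holds because the rotations of any arc cover $S^1$. ∎

This completes the proof of the theorem.

## 8. Complements

The same lemmas give three further results of [BJM]. None of them was used above.

**The natural cone.** By (d), the vectors $1$ and $\Omega$ have the same modular conjugation $J$ for $M$. By uniqueness of the standard form [H], their natural cones differ by a unitary in $M'$ commuting with $J$. This unitary lies in $M'\cap M=\mathbb C$, and it equals $1$ because $\langle1,\Omega\rangle>0$. So $\Omega$ lies in the natural cone of the Fock vacuum.

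**The one-sided perturbation.** Let $V_+=\int_{I_+}c\,{:}P(\varphi){:}\,d\psi$, and let $H$ be the closure of $L_0+V_+$ on $D(L_0)\cap D(V_+)$. *Then $H$ is self-adjoint, and $e^{-\pi H}1=Z^{1/2}\Omega$.*

For $F\in\mathcal P_\epsilon$ and $0\le\theta\le\epsilon$, put
$$y(\theta)=E_0\Big[\rho_\theta F\,\exp\Big(-\int_0^\theta\rho_sV_+\,ds\Big)\Big].$$
The integral is $Q_B$ for a sector $B$. As in §4, $y$ is therefore $C^1$ in every $L^p$. For $F'\in\mathcal P$,
$$\langle q_0F',y(\theta)\rangle=E\Big[\overline{\Theta\rho_\theta F'}\,F\,\exp\Big(-\int_{-\theta}^0\rho_sV_+\,ds\Big)\Big].$$
Differentiating as in §4 gives $y(\theta)\in D(L_0)\cap D(V_+)$ and $y'=-Hy$.

A mollification $\tilde y$ of $y$ in $\theta$ satisfies
$$\partial_\theta^{2n}\|\tilde y\|^2=4^n\|H^n\tilde y\|^2\ge0 .$$
By the Taylor argument of Lemma 2, its values are analytic vectors. They form a total set, because $y(0)=q_0F$. So $H$ is self-adjoint. For $F=1$ the differential equation holds up to $\theta=\pi$. As at the end of §3, it gives $e^{-\pi H}1=y(\pi)=Z^{1/2}\Omega$.

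**The field equation.** Let $h\in C_c^\infty(I_+)$ and $a\in C_c^\infty(0,\pi)$ be real, and put $v=a(\theta)\,c\,h\in C_c^\infty(S_+)$. Lemma 3 gives $qN_{S_+}(sv)=\Omega$. Differentiate at $s=0$, as in §4:
$$q\Big(\phi\big((-\Delta+m^2)v\big)+\int v\,{:}P'(\phi){:}\Big)=0 .$$
Put $Y=\varphi(\ell^2h)+\int c^2h\,{:}P'(\varphi){:}\,d\psi$. By (8) and (a), the identity reads
$$\int_0^\pi e^{-\theta L}\big(-a''(\theta)\,\varphi(h)\Omega+a(\theta)\,Y\Omega\big)\,d\theta=0 .$$
Apply $\Pi_n$, integrate by parts, and let $n\to\infty$. This gives $L^2\varphi(h)\Omega=Y\Omega$.

Both $\varphi(h)$ and $Y$ are affiliated with $M$. So on the dense, boost-invariant domain $M'\Omega$,
$$\partial_t^2\big(e^{itL}\varphi(h)e^{-itL}\big)=-e^{itL}Ye^{-itL}.$$
By (9), this is the equation $(\square+m^2)\varphi=-{:}P'(\varphi){:}$ in the static coordinates of the wedge, tested against $c^2h$. Conjugation by $U(g)$ gives the same equation in every wedge.
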